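\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Scalar masses and the breaking of charge and CP\\ in models with $N$ Higgs doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent
{\bf Abstract.} We extend the two-doublet theorem on stability against charge breaking (CB) to the most general potential with any number of doublets. Let $m_1\le m_2$ be the two lightest charged Higgs masses at a normal minimum. Every CB stationary point lies above that minimum if $m_1m_2>\Gamma v^2/2$, where $\Gamma$ is an explicit function of the quartic couplings, and is a saddle point if the product exceeds this value by a factor $2.06$. For two doublets both conditions are empty. When the couplings between charged and neutral fields are repulsive, $\Gamma$ is the largest of them and the first condition is optimal for every ratio $m_2/m_1$. A bound on $m_1$ alone, also optimal, excludes every other nonzero stationary point; given tree-level unitarity, $m_1>713$~GeV suffices for all $N$. Analogous results for CP breaking involve the pseudoscalar masses.
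\vspace{1cm}

Barroso, Ferreira and Santos~\cite{bfs}, extending ref.~\cite{fsb}, proved that a charge-preserving (``normal'') minimum of the two Higgs doublet model (2HDM) is safe against charge breaking. Any CB stationary point is a saddle, and its height above the minimum is proportional to the squared charged Higgs mass. The vacuum structure of the 2HDM was later worked out completely~\cite{man,iva}. In particular, once the quartic couplings are given, the charged mass decides whether a normal minimum is the global one~\cite{is}. It has recently been found that perturbativity rules out a second minimum if the new scalars are heavier than about 1~TeV~\cite{cam}.

With $N\geq3$ doublets the theorem fails: Barroso, Ferreira, Santos and Silva~\cite{bfss} found a CB minimum below a normal one. Their formula for the difference in depths contains a term of unknown sign, which depends on the CB vevs. The geometry of the general potential has been described~\cite{nis,iva2}, and a spontaneously broken symmetry is known to prevent decoupling~\cite{car,mnq}, but in practice the global minimum is still checked numerically, model by model (see, for example,~\cite{ml}). In this letter we bound the unknown term using only the quartic couplings and the masses at the normal minimum. The outcome is a theorem for all $N$ that contains the one of ref.~\cite{bfs}, and we show in what sense it cannot be improved. We work at tree level throughout.

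We use the usual matrix of bilinears~\cite{man,nis,iva2}. Collecting the upper and lower components of the doublets $\Phi_1,\dots,\Phi_N$ in two vectors $\chi,\phi\in\mathbb{C}^N$, it reads
\begin{equation}
K_{ij}\;=\;\Phi_j^\dagger\Phi_i\;,\qquad K\;=\;\chi\chi^\dagger+\phi\phi^\dagger\;.
\end{equation}
It ranges over the set $\mathcal{C}$ of positive semidefinite matrices of rank at most two. Normal configurations have rank one and CB configurations have rank two. The general renormalizable potential is
\begin{equation}
V\;=\;\tr(MK)\,+\,\frac12\,q(K)\;,\qquad q(K)\;=\;B(K,K)\;,
\label{eq:pot}
\end{equation}
where $M$ is Hermitian and $B$ is a real symmetric bilinear form on Hermitian matrices. We assume that $V$ is bounded from below in the strong sense,
\begin{equation}
a\;\equiv\;\min\{\,q(K)\,:\,K\in\mathcal{C},\ \tr K=1\,\}\;>\;0\;.
\end{equation}
For unit vectors $f,g\in\mathbb{C}^N$, let $b(f,g)=B(ff^\dagger,gg^\dagger)$. This is the quartic coupling between the charged field along $f$ and the neutral field along $g$. If $f\perp g$, it is the familiar $\lambda_3$ of those two doublets. We define the basis-independent numbers
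\begin{equation}
\Lambda=\max_{f,g}\,b(f,g)\;,\qquad
\Lambda_\perp=\max_{f\perp g}\,b(f,g)\;,\qquad
\nu=\max\Big\{0,\,-\min_{f,g}\,b(f,g)\Big\}\;,
\end{equation}
which satisfy $\Lambda\ge\Lambda_\perp$ and $\Lambda\geq a$, and the combination
\begin{equation}
\Gamma^2\;=\;\Lambda^2+\nu^2+\frac{2\,\nu\,\Lambda^2}{a}\;.
\label{eq:gam}
\end{equation}
We call the couplings repulsive if $\nu=0$, in which case $\Gamma=\Lambda$. Upper bounds on $\Lambda$, $\Lambda_\perp$ and $\nu$, and a lower bound on $a$, may be used in place of the exact values. For instance, $B(X,Y)=\tr[Z\,(X\otimes Y)]$ for a Hermitian $N^2\times N^2$ matrix $Z$ of couplings, and $b$ lies between the extreme eigenvalues of $Z$.

The gradient of $V$ with respect to $K$ is the Hermitian matrix $S(K)$ defined by $\tr[S(K)X]=\tr(MX)+B(K,X)$. A field configuration is stationary if and only if $S(K)K=0$. Let the normal minimum, of depth $V_N$, be
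\begin{equation}
K_0\;=\;u\,P\;,\qquad P=ee^\dagger\;,\qquad |e|=1\;,\qquad u=v^2/2\;,
\end{equation}
where $v\simeq246$~GeV. Then $S\equiv S(K_0)$ is the mass matrix of the charged scalars~\cite{bfss,nis}. It annihilates the Goldstone direction $e$, and we denote its other eigenvalues by $0<m_1^2\le m_2^2\le\dots\le m_{N-1}^2$. For $N=2$ we set $m_2=\infty$. No information about the neutral masses will be needed. With $D(X)=\tr X-e^\dagger Xe$, every positive semidefinite $X$ obeys $\tr(SX)\ge m_1^2D(X)$. For a configuration $K$ we write
\begin{equation}
\Delta=K-K_0\;,\qquad D=D(K)\;,\qquad \sigma=\tr(SK)\;\ge\;m_1^2\,D\;.
\label{eq:sig}
\end{equation}
In the Higgs basis, $D$ is the sum of the squared moduli of the doublets that have no vev at $K_0$. It is positive unless $K$ is a multiple of $P$. Since $V$ is quadratic in $K$,
\begin{equation}
V(K)-V_N\;=\;\sigma+\frac12\,q(\Delta)\;.
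\label{eq:tay}
\end{equation}
Suppose that $K$ is also stationary, and put $S'=S(K)$ and $p=e^\dagger S'e$. From $B(\Delta,X)=\tr[(S'-S)X]$ and $S'K=SK_0=0$ we obtain
\begin{equation}
q(\Delta)\;=\;-\sigma-up\;,\qquad V(K)-V_N\;=\;\frac12\,(\sigma-up)\;.
\label{eq:dif}
\end{equation}
The second relation is the formula of ref.~\cite{bfss} in basis-independent form, and $p$ is the quantity we have to control.

Our main tool is the decomposition of $\Delta$ into its positive and negative spectral parts,
\begin{equation}
\Delta=\Delta_+-\Delta_-\;,\qquad \Delta_+\Delta_-=0\;,\qquad t_\pm=\tr\Delta_\pm\;.
\end{equation}
As $\Delta$ is nonpositive on the kernel of $K$ and nonnegative on $e^\perp$, the ranks of $\Delta_+$ and $\Delta_-$ are at most two and one. Both matrices are therefore in $\mathcal{C}$, although $\Delta$ need not be. It follows that
\begin{equation}
q(\Delta)=q(\Delta_+)+q(\Delta_-)-2\beta\;,\qquad
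q(\Delta_\pm)\ge a\,t_\pm^2\;,\qquad
\beta\equiv B(\Delta_+,\Delta_-)\le\Lambda_\perp t_+t_-\;,
\label{eq:split}
\end{equation}
where the last inequality comes from expanding $\Delta_\pm$ in their mutually orthogonal eigenvectors. Also $t_-\le u$, because $\Delta\ge-K_0$, and hence $t_+=\tr K-u+t_-\le\tr K$. Finally,
\begin{equation}
t_+\,t_-\;\le\;u\,D\;.
\label{eq:fg}
\end{equation}
This is a form of the Fuchs--van de Graaf inequality of quantum information theory~\cite{fvg}. We prove it because an intermediate step will be useful. We may assume $t_->0$. Write $\Delta_-=t_-yy^\dagger$ with $|y|=1$, and $x\equiv\sqrt u\,e=\xi y+z$ with $z\perp y$. Let $A=|\xi|^2$, so that $|z|^2=u-A$. With respect to $y$ and $y^\perp$, the matrix $K=\Delta+xx^\dagger$ has diagonal blocks $A-t_-$ and $\Delta_++zz^\dagger$, and off-diagonal block $\xi^*z$. Its positivity requires $A(u-A)\le(A-t_-)(t_++u-A)$, which is the first inequality in
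\begin{equation}
t_+t_-\;\le\;A\,t_+-(u-A)\,t_-\;\le\;u\,D\;.
\label{eq:chain}
\end{equation}
The second follows from $D=D(\Delta_+)-D(\Delta_-)$, since $uD(\Delta_+)=ut_+-z^\dagger\Delta_+z\ge At_+$ and $uD(\Delta_-)=(u-A)t_-$.

We can now establish the main result: {\em for any $N$, every CB stationary point satisfies}
\begin{equation}
V_{CB}-V_N\;\ge\;\frac{D}{2}\left(m_1^2-\frac{\Gamma^2u^2}{m_2^2}\right).
\label{eq:main}
\end{equation}
{\em In particular, if $m_1m_2>\Gamma u$, all CB stationary points lie above the normal minimum, and the global minimum of $V$ preserves charge.}

If $p\le0$, this is immediate from eqs.~\eqref{eq:sig} and~\eqref{eq:dif}. Let $\Pi$ be the range of $K$, a complex plane on which $S'$ vanishes. If $e\in\Pi$ then $p=0$. This always happens for $N=2$, where eq.~\eqref{eq:dif} becomes $V_{CB}-V_N=m_1^2D/2$, the formula of ref.~\cite{bfs}.

Suppose then that $e\notin\Pi$, so that $\mathcal{H}=\Pi+\mathbb{C}e$ has dimension three. By the min-max principle, the plane $\mathcal{H}\cap e^\perp$ contains a unit vector $h$ with $\mu\equiv h^\dagger Sh\ge m_2^2$. Let $L$ be the plane spanned by $e$ and $h$, and denote by $S_L$ and $S'_L$ the $2\times2$ blocks of $S$ and $S'$ on $L$. Being two planes in $\mathcal{H}$, $L$ and $\Pi$ share a unit vector $g$. Thus $S'_Lg=0$ and $\det S'_L=0$. As $S_L=\mathrm{diag}(0,\mu)$, the difference $E=S_L-S'_L$ has determinant
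\begin{equation}
\det E\;=\;\det S'_L-p\,\mu\;=\;-\,p\,\mu\;.
\label{eq:det}
\end{equation}
On the other hand, $E$ involves only quartic couplings. For any unit vector $w\in L$ we have $w^\dagger Ew=B(\Delta_-,ww^\dagger)-B(\Delta_+,ww^\dagger)$, so that
\begin{equation}
-(\Lambda t_++\nu t_-)\;\le\;E\;\le\;\Lambda t_-+\nu t_+\;.
\label{eq:E}
\end{equation}
For $p>0$ the two eigenvalues of $E$ have opposite signs, and eqs.~\eqref{eq:det} and~\eqref{eq:E} give
\begin{equation}
p\,\mu\;\le\;(\Lambda^2+\nu^2)\,t_+t_-+\Lambda\nu\,(t_+^2+t_-^2)\;.
\end{equation}
Moreover $q(\Delta)<0$ by eq.~\eqref{eq:dif}, so eq.~\eqref{eq:split} implies $a(t_+^2+t_-^2)\le2\Lambda t_+t_-$. Therefore $p\mu\le\Gamma^2t_+t_-$ and, using eq.~\eqref{eq:fg},
\begin{equation}
p\;\le\;\frac{\Gamma^2\,u\,D}{m_2^2}\;.
\label{eq:p}
\end{equation}
Substitution in eq.~\eqref{eq:dif} proves eq.~\eqref{eq:main}.

The product of the masses can be large while $m_1$ is small. If $m_1$ itself is large, much more is true: {\em if}
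\begin{equation}
m_1^2\;>\;\Lambda_\perp\,u\;,
\label{eq:uni}
\end{equation}
{\em the only stationary points of $V$ are the origin and $K_0$.} Since $V_N=-q(K_0)/2<0$, the normal minimum is then the global one. Neither $\nu$ nor $a$ appears in this condition.

To prove it, assume eq.~\eqref{eq:uni} and let $K\ne0,K_0$ be stationary, of either rank. If $K$ were a multiple of $P$ we would have $\sigma=p=0$, hence $q(\Delta)=0$ and $K=K_0$. So $D>0$. Equations~\eqref{eq:sig}, \eqref{eq:split} and~\eqref{eq:fg} then give $\beta<\sigma$. Define $\sigma_\pm=\tr(S\Delta_\pm)\geq0$, for which $\sigma_+-\sigma_-=\sigma$, and $\omega_\pm=\tr(S'\Delta_\pm)=\sigma_\pm+B(\Delta,\Delta_\pm)$. Because $q(\Delta_\pm)\ge0$,
\begin{equation}
\omega_+\;\ge\;\sigma_+-\beta\;>\;0\;,\qquad \omega_-\;\le\;\sigma_-+\beta\;.
\label{eq:om}
\end{equation}
The matrices $\Delta_\pm$ are supported on the space $\mathcal{H}$ spanned by $e$ and the range of $K$. The block of $S'$ on $\mathcal{H}$ annihilates that range, so it has rank at most one. As $\omega_+>0$, it must equal $nn^\dagger$, where $n\in\mathcal{H}$ is nonzero and $Kn=0$. Such a vector cannot be orthogonal to $e$ as well. From $\Delta n=-x\,(x^\dagger n)$ we find
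\begin{equation}
\omega_--\omega_+\;=\;|x^\dagger n|^2\;>\;0\;.
\end{equation}
In particular $t_+$ and $t_-$ are both positive. The component of the same vector equation along $y$ is $t_-\,y^\dagger n=\xi\,x^\dagger n$, whence $\omega_-=t_-|y^\dagger n|^2=A\,|x^\dagger n|^2/t_-$ and
\begin{equation}
\rho\;\equiv\;\frac{\omega_+}{\omega_-}\;=\;1-\frac{t_-}{A}\;,\qquad 0<\rho<1\;.
\end{equation}
Equation~\eqref{eq:om} now yields $\sigma_+-\beta\le\rho\,(\sigma_-+\beta)$. Using $\sigma\geq m_1^2D$, $\sigma_-\ge m_1^2(u-A)t_-/u$ and both inequalities in eq.~\eqref{eq:chain},
\begin{align}
(1+\rho)\,\beta\;&\ge\;\sigma+(1-\rho)\,\sigma_-\;\ge\;\frac{m_1^2}{u}\,\big[A\,t_+-\rho\,(u-A)\,t_-\big]\nonumber\\
&=\;\frac{m_1^2}{u}\,\Big\{(1-\rho)\,A\,t_++\rho\,\big[A\,t_+-(u-A)\,t_-\big]\Big\}\;\ge\;\frac{m_1^2}{u}\,(1+\rho)\,t_+t_-\;.
\end{align}
Hence $\beta>\Lambda_\perp t_+t_-$, in contradiction with eq.~\eqref{eq:split}.

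We are now able to extend the second half of the 2HDM theorem: {\em every CB stationary point is a saddle point if}
\begin{equation}
m_1^2\,m_2^2\;>\;C\,\Gamma^2u^2\;,\qquad C=2+\sqrt5\;.
\label{eq:sad}
\end{equation}
Let $X$ be a Hermitian matrix supported on $\Pi$. For small real $\tau$ the matrix $K+\tau X$ remains positive definite on $\Pi$, so it describes a smooth path in field space, along which $V=V_{CB}+\tau^2q(X)/2$. The potential rises for $X=K$, and we need an $X$ with $q(X)<0$. If $e\in\Pi$ we take $X=\Delta$, for which $q(X)=-\sigma<0$.

If $e\notin\Pi$ we return to the plane $L$, and set $G=gg^\dagger$, $\sin\theta=|h^\dagger g|>0$ and $\epsilon=\Gamma^2u/\Lambda$. The relation $0=\tr(S'K)=\sigma+q(K)-uB(P,K)$ shows that $\tr K\le\Lambda u/a$. From this and eq.~\eqref{eq:gam},
\begin{equation}
\Lambda t_-+\nu t_+\;\le\;\Lambda u\,(1+\nu/a)\;\le\;\epsilon\;,\qquad(\Lambda+\nu)\,u\;\le\;\epsilon\;.
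\end{equation}
Since a CB stationary point exists, eq.~\eqref{eq:uni} must fail. So $m_1^2\le\Lambda u$, and eq.~\eqref{eq:sad} gives $\mu\geq m_2^2>C\epsilon$. On $L$ we have $S'_L=d\,(1-G)$ with $d=\mu-\tr E$, and so $p=d\sin^2\theta$. By eq.~\eqref{eq:E} neither eigenvalue of $E$ exceeds $\epsilon$, so $d$ and $p$ are positive. One eigenvalue is then negative, by eq.~\eqref{eq:det}, and therefore $d\ge\mu-\epsilon$.

We choose $X=K-uG=\Delta+u(P-G)$. We have $B(\Delta,P)=p$ and $B(\Delta,G)=-\mu\sin^2\theta$. The nonzero eigenvalues of $P-G$ are $\pm\sin\theta$, so $q(P-G)\le2(\Lambda+\nu)\sin^2\theta$. Consequently
\begin{align}
q(X)\;&=\;-\sigma+up+2u\mu\sin^2\theta+u^2q(P-G)\nonumber\\
&\le\;-\sigma+up+2u(\mu+\epsilon)\sin^2\theta\;\le\;-\sigma+up\;\frac{3\mu+\epsilon}{\mu-\epsilon}\;.
\end{align}
The last fraction is smaller than $(3C+1)/(C-1)=C$. By eqs.~\eqref{eq:sig} and~\eqref{eq:p}, $q(X)\le-D\,(m_1^2-C\,\Gamma^2u^2/m_2^2)<0$, as required.

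Next we ask whether these conditions could be relaxed. For repulsive couplings the condition $m_1m_2>\Lambda u$ cannot: {\em given $N\ge3$, a number $\Lambda_*$ and any charged spectrum with $m_1m_2<\Lambda_*u$, there is a potential with $\nu=0$ and $\Lambda<\Lambda_*$ that has a normal minimum with that spectrum, and whose global minimum is deeper and breaks charge.} The case $m_1=m_2$ shows that the coefficient in eq.~\eqref{eq:uni} is optimal too.

Let $e_1=e,e_2,\dots,e_N$ be an orthonormal basis. For $0<s\le1$ and $c=\sqrt{1-s^2}$, put $r=se_1+ce_3$ and $r_\perp=ce_1-se_3$. Consider
\begin{equation}
V\;=\;\sum_{i=2}^Nm_{i-1}^2K_{ii}+\frac\lambda2\,(\Delta_{11}+\Delta_{33})^2
+K_{22}\,\big(\lambda\,r^\dagger\Delta\,r-\eta K_{33}\big)+\frac\delta2\,\tr\Delta^2\;,
\label{eq:ex}
\end{equation}
with $\lambda,\delta>0$ and $0\le\eta\le\sqrt{\lambda\delta/2}$. Up to a constant, this has the form~\eqref{eq:pot}, with
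\begin{equation}
q(K)\;=\;\lambda\,(K_{11}+K_{33})^2+2\lambda\,K_{22}\,r^\dagger Kr-2\eta\,K_{22}K_{33}+\delta\tr K^2\;.
\end{equation}
Since $0\le r^\dagger Kr\le K_{11}+K_{33}$, the associated bilinear form obeys $-\eta\le b(f,g)\le\lambda+\delta$. Also $q(K)\ge\delta\tr K^2-\eta^2K_{22}^2/\lambda\ge\delta\tr K^2/2$, so $a\ge\delta/4$. All the terms after the first in eq.~\eqref{eq:ex} are quadratic in $\Delta$. Hence $K_0$ is stationary, with $V_N=0$ and the prescribed charged masses. Near $K_0$ we have $V\ge(m_1^2D+\delta\tr\Delta^2)/2$, so it is a minimum at which all physical scalars are massive.

Suppose that $k\equiv\lambda us^2-m_1^2>0$. On the ray $K=t\,e_2e_2^\dagger$ the lowest value of $V$ is attained at $t=k/\delta$ and equals $W=(\lambda+\delta)u^2/2-k^2/(2\delta)$. We take $\delta$ small enough that $W<0$. Adding $\tau\,r_\perp r_\perp^\dagger$ to this configuration, with $\tau>0$, gives
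\begin{equation}
V\;=\;W+\tau\left(m_2^2s^2-\lambda u-\delta uc^2-\frac{\eta\,k\,s^2}{\delta}\right)+O(\tau^2)\;.
\label{eq:slope}
\end{equation}
If the bracket is negative, the global minimum lies below $W$, and we claim that it cannot have rank one. Its rows and columns with $i\ge4$ vanish, as deleting them would otherwise lower $V$. It has $K_{22}>0$, since otherwise $V\ge0$, and $K_{11}+K_{33}>0$, since otherwise $V\ge W$. If it had rank one, $K_{12}$ or $K_{32}$ would thus be nonzero. But these entries and their conjugates occur only in $\tr\Delta^2$, and deleting them produces a matrix of $\mathcal{C}$ with lower $V$. So the global minimum breaks charge.

It remains to choose the parameters. Take $\eta=0$ and $\lambda<\Lambda_*$ with $m_1m_2<\lambda u$. There is then an $s$ such that
\begin{equation}
\frac{m_1^2}{\lambda u}\;<\;s^2\;<\;\min\Big\{1,\;\frac{\lambda u}{m_2^2}\Big\}\;.
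\end{equation}
With this choice $k>0$ and the bracket in eq.~\eqref{eq:slope} is negative. Taking $\delta<\Lambda_*-\lambda$ completes the proof.

The same family shows that the last term of eq.~\eqref{eq:gam} is needed. Take $s=1$, $\eta=\sqrt{\lambda\delta/2}$, $m_1^2=\lambda u/2$ and $m_2^2=\eta\lambda u/(2\delta)$. For small $\delta$ the global minimum again breaks charge, while
\begin{equation}
m_1^2\,m_2^2\;=\;\frac{\eta\,\lambda^2u^2}{4\,\delta}\;\ge\;\frac{\nu\,\lambda^2u^2}{16\,a}\;.
\end{equation}
As $\delta\to0$ the product diverges, although $\Lambda\to\lambda$ and $\nu\to0$. No bound in terms of $\Lambda$ and $\nu$ alone is therefore possible, and the term $\nu\Lambda^2/a$ can be reduced at most by a numerical factor. We have not determined that factor, nor the best value of $C$ in eq.~\eqref{eq:sad}.

Equation~\eqref{eq:main} says nothing about deeper {\em normal} minima, which can occur already in the 2HDM. If we only want $K_0$ to be the global minimum, eq.~\eqref{eq:uni} can be weakened to a condition that is exact for each set of quartic couplings. Define
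\begin{equation}
\kappa\;=\;\max\Big\{0,\;\max_{X,Y}\Big[B(X,Y)-\sqrt{q(X)\,q(Y)}\,\Big]\Big\}\;\le\;\max\{0,\,\Lambda_\perp-a\}\;,
\end{equation}
where $X,Y\in\mathcal{C}$ have unit trace, $Y$ has rank one and $XY=0$. Equations~\eqref{eq:split} and~\eqref{eq:fg} give $q(\Delta)/2\ge\sqrt{q(\Delta_+)q(\Delta_-)}-\beta\ge-\kappa uD$. By eq.~\eqref{eq:tay}, {\em every field configuration, stationary or not, satisfies}
\begin{equation}
V(K)-V_N\;\ge\;(m_1^2-\kappa\,u)\,D\;.
\label{eq:kap}
\end{equation}
Conversely, let $0<m^2<\kappa u$ and let $X,Y$ attain the maximum. Choose $M$ so that $S(uY)=m^2(1-Y)$. Then $uY$ is a normal stationary point with all charged masses equal to $m$. At $K=tX$, with $t=u\sqrt{q(Y)/q(X)}$, eq.~\eqref{eq:tay} gives $V(K)-V(uY)=t\,(m^2-\kappa u)<0$. Thus, for any given quartic potential, $\kappa u$ is exactly the value of $m_1^2$ above which a normal stationary point is guaranteed to be the global minimum.

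Equation~\eqref{eq:kap} also applies when the vacuum spontaneously breaks CP or a flavour symmetry of $V$. There is then a degenerate configuration with $D>0$, and so $m_1^2\le\kappa u$. This is an explicit bound, for any symmetry and any $N$, on the light charged state found in ref.~\cite{mnq} for spontaneous CP violation.

Condition~\eqref{eq:uni} combines simply with perturbative unitarity. We use the standard requirement that the eigenvalues of the tree-level, high-energy scattering matrices of the scalars do not exceed $8\pi$ in modulus. Given $f\perp g$, choose a basis whose first two doublets lie along $f$ and $g$. The 2HDM scattering matrices of these two doublets are principal submatrices of the full ones. In the isosinglet channels they contain the entries $\lambda_3-\lambda_4$, for hypercharge two, and $2\lambda_3+\lambda_4$, for hypercharge zero (eqs.~(7b) and~(7d) of ref.~\cite{gi}). No entry of a Hermitian matrix exceeds its norm, so adding the two gives $3\lambda_3\le16\pi$. Hence $\Lambda_\perp\le16\pi/3$, and eq.~\eqref{eq:uni} holds whenever
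\begin{equation}
m_1\;>\;\sqrt{\frac{8\pi}{3}}\;v\;\simeq\;713\ \mathrm{GeV}\;.
\end{equation}
This number does not depend on $N$ or on any symmetry of the potential.

Finally, we consider spontaneous CP breaking. Let $V$ be invariant under $\Phi_i\to\Phi_i^*$, and let the normal minimum have real vevs. For a neutral configuration $\phi=\phi_R+i\phi_I$ we have $K=R+iJ$, where $J$ is real and antisymmetric, and
\begin{equation}
R\;=\;\phi_R\phi_R^T+\phi_I\phi_I^T\;,\qquad J_{ij}J_{kl}\;=\;R_{ik}R_{jl}-R_{il}R_{jk}\;.
\end{equation}
CP invariance makes $V$ even in $J$, so on these configurations it can be written as $V=\tr(MR)+\hat B(R,R)/2$, with $\hat B$ a bilinear form on real symmetric matrices. The matrix $R$ ranges over the real positive semidefinite matrices of rank at most two. It has rank two precisely when the vevs cannot be made real by a common phase, that is, when they break this CP transformation. The gradient with respect to $R$ at the normal minimum is the mass matrix of the pseudoscalars, whose masses we call $m_{A_1}\le m_{A_2}\le\dots$.

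This is the problem solved above, with real vectors in place of complex ones, and every step of the proofs remains valid. Let $\hat\Gamma$ be built from $\hat B$ as in eq.~\eqref{eq:gam}, using real unit vectors; for orthogonal ones the coupling $\lambda_3$ is replaced by $\lambda_3+\lambda_4-\lambda_5$. {\em Every neutral CP breaking stationary point then satisfies}
\begin{equation}
V_{CP}-V_N\;\ge\;\frac D2\left(m_{A_1}^2-\frac{\hat\Gamma^2u^2}{m_{A_2}^2}\right),
\end{equation}
{\em and is a saddle point if $m_{A_1}^2m_{A_2}^2>C\,\hat\Gamma^2u^2$.} For $N=2$ we recover the equality $V_{CP}-V_N=m_A^2D/2$ of ref.~\cite{bfs}.

The condition is again optimal for repulsive couplings. Replacing $K$ by $\mathrm{Re}\,K$ in eq.~\eqref{eq:ex}, with $\eta=0$, gives a CP conserving potential that is bounded from below and has a CP conserving minimum. By the argument given there, its lowest neutral configuration is deeper and has $R$ of rank two. That configuration is stationary in the full field space, because $V$ is even in $\chi$. The example also shows that the statement in section~IV of the arXiv version of ref.~\cite{bfss}, that a normal minimum lies below all CP breaking stationary points for any $N$, needs an additional hypothesis. The reduction to two doublets used there is not available when $e$, $\phi_R$ and $\phi_I$ are linearly independent.

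To summarize, the stability of the 2HDM vacuum against charge breaking is the limit $m_2\to\infty$ of an inequality valid for any number of doublets. A CB minimum can lie below the normal one only if $m_1m_2\le\Gamma v^2/2$, and for repulsive couplings such minima occur arbitrarily close to every point of this boundary. The same holds for CP breaking, with the pseudoscalar masses in place of the charged ones. If $m_1^2>\Lambda_\perp v^2/2$, the potential has no other nonzero stationary point at all. In any $N$-doublet model that is bounded from below in the strong sense and respects tree-level unitarity, a second vacuum of any kind therefore requires a charged Higgs boson lighter than 713~GeV.

\end{document}
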